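# Multitangent Planes of Curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given multiplicities $\mu_1,\dots,\mu_n$, we determine exactly when a general curve carries a $g^r_d$ on which some divisor $\sum\mu_ix_i$ imposes a prescribed number of conditions. The criterion is that three Brill–Noether numbers be nonnegative. The case where all $\mu_i=1$ is a recent theorem of Cela and Lian. We also show that every linear series on every curve has such divisors, provided their expected dimension and the residual Brill–Noether number are nonnegative. Both results come from writing the relevant Macdonald–de Jonquières numbers as sums of nonnegative terms, which for the first result are integrals over the unit ball in a space of matrices.

---

The existence of special divisors on a curve can be read off from a formula. The class of the Brill–Noether locus is a positive multiple of a power of the theta class, so the locus is not empty (Kempf, Kleiman–Laksov; see [ACGH, Ch. VII]). There are also formulae for secant and tangent planes, going back to de Jonquières, Cayley and Castelnuovo and completed by Macdonald [M]. In general, however, these are alternating sums, and they can vanish. An elliptic quartic in $\mathbb P^3$ has no trisecant, although a one-parameter family is expected.

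Let $C$ be a smooth complex projective curve of genus $g$ and $\ell=(L,V)$ a $g^r_d$ on $C$, with $r\ge1$. Fix positive integers $\mu_1,\dots,\mu_n$ with sum $e$, and write $D_x=\sum\mu_ix_i$ for $x\in C^n$. Fix $f$ with $1\le f\le e$ and $e-f\le r$, and put
$$k=e-f,\qquad m=r+1-k,\qquad a=g-d+r.$$
The *generalized de Jonquières locus*
$$DJ(\ell)=\{x\in C^n:\ \dim V(-D_x)\ge m\}$$
consists of those $x$ for which $D_x$ imposes at most $k$ conditions on $\ell$. If $\ell$ is an embedding, this means that a $(k-1)$-plane meets $C$ with multiplicity at least $\mu_i$ at each $x_i$. Letting $\ell$ vary, we get
$$\Sigma=\{(\ell,x):x\in DJ(\ell)\}\subset G^r_d(C)\times C^n .$$
The expected dimensions of $G^r_d(C)$, of the space $G^{m-1}_{d-e}(C)$ of residual series, and of $\Sigma$ are
$$\rho=g-a(m+k),\qquad \rho'=g-m(a+f),\qquad \delta=\rho+n-mf .$$
That of $DJ(\ell)$ is $n-mf$. Farkas [Fa1, Fa2] proved that on a general curve $\Sigma$ has dimension $\delta$ if it is nonempty. The question is when it is nonempty.

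We will show that on a general curve
$$\Sigma\ne\emptyset\iff \rho\ge0,\quad\rho'\ge0,\quad\delta\ge0 ,$$
and that for $a\ge 0$ the series with $DJ(\ell)\neq\emptyset$ then form a locus of dimension exactly $\min(\rho,\delta)$ (Theorem 3.3). We will also show, for an arbitrary curve and an arbitrary series, that
$$n\ge mf,\quad\rho'\ge0\ \Longrightarrow\ DJ(\ell)\neq\emptyset$$
(Theorem 2.2). For a general series on a general curve these two conditions are necessary as well.

Earlier existence results mostly concern ordinary secant planes, where all $\mu_i=1$. In that case Farkas [Fa1, Theorem 0.5] proved the first statement under additional numerical hypotheses. Cela and Lian [CL] recently removed those hypotheses by deforming stable maps; they also obtain generically smooth components, in any characteristic. For ordinary secant planes the second statement was known when $a\le1$ [ACGH, p. 356]. Coppens and Martens [CM, Theorem 1.2] proved nonemptiness in a different range, namely $d\ge 2e-1$ and $e-mf\ge m-1$. Ungureanu [U2] discusses the lack of evident positivity in Macdonald's formula, and Cotterill, He and Zhang [CHZ] obtained positive formulae in certain cases from limit linear series. For arbitrary multiplicities the dimension theory is due to Ungureanu [U1], when $e=d$, and to Farkas [Fa2]. To our knowledge the existence problem has remained open.

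We use no degeneration. We compute the classes of $DJ(\ell)$ and $\Sigma$ as coefficients of rectangular Schur functions, and then remove the signs. For fixed $\ell$, this is done by expanding in the Segre classes of a globally generated bundle. When $\ell$ varies, we turn the coefficient into an integral over the $a\times m$ matrices of norm less than $1$. The integrand is a sum of traces of products of two positive semidefinite operators.

The preliminary §1 contains these two positivity arguments and involves no curves. In §2 we compute the secant classes and treat a fixed series. In §3 we give the integral formula and the general existence theorem, followed by some special cases.

## 1. Rectangular Schur coefficients

Let $w=(w_1,\dots,w_m)$ and $\alpha=\sum w_i$. The symmetric Laurent polynomials in $w$ have a basis of Schur functions $s_\lambda$, indexed by integers $\lambda_1\ge\dots\ge\lambda_m$. For $f\in\mathbb Z$ we write $[f^m]F$ for the coefficient in $F$ of
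$$s_{(f,\dots,f)}=(w_1\cdots w_m)^f .$$
We use the same notation for series whose homogeneous components are such polynomials. We call $F$ *Schur positive* if all its coefficients are nonnegative. This property is preserved by products.

**Proposition 1.1.** *Let $f\ge1$, $g\ge0$ and $a$ be integers with $g\ge m(a+f)$. Then for $0\le h\le\min(g,mf)$,*
$$[f^m]\ \alpha^h(1+\alpha)^{g-h}\prod_i(1+w_i)^{-a}\ \ge0,$$
*and the inequality is strict for $h=0$.*

*Proof.* Suppose $a<0$. Then all the factors are Schur positive. Let $c=\min(f,-a)$. The product $\prod(1+w_i)^{-a}$ contains $s_{(c^m)}$, and $(1+\alpha)^g$ contains $s_{((f-c)^m)}$ because $m(f-c)\le g$. This gives strictness for $h=0$.

Now suppose $a\ge0$. Define $H_j$, homogeneous of degree $j$, by
$$\sum_jH_j=\prod_i\big(1-(\alpha-w_i)\big)^{-a}.$$
Each $H_j$ is Schur positive, by an argument of Pragacz [P] (see [BRT] for these particular linear forms). Indeed, view the $w_i$ as the Chern roots of the universal quotient bundle $R$, of rank $m$, on a large Grassmannian. The $\alpha-w_i$ are the Chern roots of $\Lambda^{m-1}R$. So $H_j$ is the push-forward of a power of $c_1(\mathcal O(1))$ from the projective bundle of quotients of the globally generated bundle $(\Lambda^{m-1}R)^{\oplus a}$. It is therefore effective, hence a nonnegative combination of the Schubert classes $s_\lambda(w)$.

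Since $1+w_i=(1+\alpha)\big(1-\frac{\alpha-w_i}{1+\alpha}\big)$, we have
$$\alpha^h(1+\alpha)^{g-h}\prod_i(1+w_i)^{-a}=\sum_j\alpha^hH_j\,(1+\alpha)^{g-ma-h-j}.$$
Only the terms with $h+j\le mf$ contribute in degree $mf$. For these the exponent $g-ma-h-j$ is nonnegative, so they are Schur positive. The term with $h=j=0$ contributes $\binom{g-ma}{mf}[f^m]\alpha^{mf}>0$. ∎

We turn to a coefficient in two sets of variables. For the rest of this section $a,f,k,n,\delta$ are arbitrary nonnegative integers and $0\le h\le n$. Let $u=(u_1,\dots,u_a)$, $y$ and $\tau$ be further variables, and set
$$\beta=\sum u_j,\qquad b=\beta+y,\qquad Q=\alpha+b+\tau\alpha b,\qquad \Delta=\prod_{i,j}(w_i+u_j+\tau w_iu_j).$$
We always expand $1/\Delta$ in powers of $u$. Define
$$I_h=[y^\delta\tau^{n-h}]\,[f^m]_w\,[k^a]_u\ \frac{(\alpha b)^h\exp Q}{\Delta}.\tag{1.1}$$
If $a=0$ there are no variables $u$, and $\Delta=1$.

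To study $I_h$ we regard $w$ and $u$ as square matrices of sizes $m$ and $a$, with $\alpha=\operatorname{tr}w$ and $\beta=\operatorname{tr}u$. For $F$ holomorphic on $GL_m$ put
$$\langle F\rangle_f=\int_{U(m)}F(w)\det(w)^{-f}\,dw,$$
where $dw$ is Haar probability measure. We define $\langle\ \rangle_k$ on $U(a)$ in the same way, and write $\langle\ \rangle_{f,k}$ for the double integral. If $F$ is invariant under conjugation, then $\langle F\rangle_f=[f^m]F$ by orthogonality of characters. For any $F$ we have
$$\langle F(A_1wA_2)\rangle_f=\det(A_1A_2)^f\,\langle F\rangle_f\qquad(A_1,A_2\in GL_m),\tag{1.2}$$
because this holds for unitary $A_1,A_2$ and both sides are holomorphic. The Frobenius degree formula gives
$$\langle s_\lambda(w^{-1})\exp\operatorname{tr}w\rangle_f=\frac{\prod_{i<j}(\lambda_i-\lambda_j+j-i)}{\prod_i(f+\lambda_i+m-i)!},\tag{1.3}$$
with the convention that $1/j!=0$ for $j<0$. In particular
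$$\langle\exp\operatorname{tr}(wX)\rangle_f=c_f\det(X)^f,\qquad c_f=\prod_{i=0}^{m-1}\frac{i!}{(f+i)!}.\tag{1.4}$$

Let $M$ range over the complex $a\times m$ matrices, and let $dM$ be Lebesgue measure divided by $\pi^{ma}$. Let $\mathbb B$ be the set of $M$ of operator norm less than $1$. (If $a=0$, it is a point of mass $1$.) For a polynomial $\varphi$ in the entries of $M$ and $\bar M$, and for $w$ positive definite, put
$$G_\varphi(w)=\int\varphi(M)\exp(-\operatorname{tr}wM^*M)\,dM .$$
This is a Gaussian moment, so it equals $\det(w)^{-a}$ times a polynomial in the entries of $w^{-1}$. We use that expression to extend $G_\varphi$ to $GL_m$.

**Lemma 1.2.** *If $\psi(w)$ is a polynomial of degree less than $f$, then*
$$\langle\psi(w)G_\varphi(w)\exp\operatorname{tr}w\rangle_f=\int_{\mathbb B}\varphi(M)\,\big\langle\psi(w)\exp\operatorname{tr}\big(w(1-M^*M)\big)\big\rangle_f\,dM .$$

*Proof.* Let $\Omega$ be the cone of positive definite Hermitian $m\times m$ matrices. We need two classical formulae. First, for a Lebesgue measure $dX$ normalized independently of $j$,
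$$\int_\Omega \exp(-\operatorname{tr}vX)\,c_j\det(X)^j\,dX=\det(v)^{-j-m}\qquad(j=0,1,2,\dots)$$
whenever $v+v^*\in\Omega$ [FK, Ch. VII]. Second, Cauchy's formula for the matrix ball [H, Ch. IV] says that for a polynomial $p$ and $\|Z\|<1$,
$$\int_{U(m)}p(w^{-1})\det(1-Zw)^{-m}\,dw=p(Z).$$

Consider the two functions on $\Omega$
$$K_1(X)=\langle G_\varphi(w)\exp\operatorname{tr}(wX)\rangle_f,\qquad K_2(X)=c_f\int_{M^*M<X}\varphi(M)\det(X-M^*M)^f\,dM .$$
Both are continuous and of polynomial growth. Take $v$ with $v-1\in\Omega$. By the first formula with $j=f$, the Laplace transform of $K_2$ at $v$ is $\det(v)^{-f-m}G_\varphi(v)$. By the first formula with $j=0$, that of $K_1$ is
$$\int_{U(m)}\det(v-w)^{-m}\det(w)^{-f}G_\varphi(w)\,dw .$$
Now $\det(w)^{-f}G_\varphi(w)$ is a polynomial in $w^{-1}$. So Cauchy's formula, with $Z=v^{-1}$, shows that this too equals $\det(v)^{-f-m}G_\varphi(v)$. Hence $K_1=K_2$.

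Let $\psi(\partial)$ be the constant coefficient operator in $X$ that multiplies $\exp\operatorname{tr}(wX)$ by $\psi(w)$. The function $\det^f$ on $\Omega$, extended by zero, is of class $C^{f-1}$. We may therefore apply $\psi(\partial)$ to $K_2$ under the integral sign. Setting $X=1$ and using (1.4) gives the lemma. ∎

For $M\in\mathbb B$ we now put
$$X=1-M^*M,\qquad Y=1-MM^*,\qquad\epsilon=\det X=\det Y,$$
$$Q_M=y+\operatorname{tr}(wX)+\operatorname{tr}(uY)+\tau\big(y\alpha+\alpha\beta-\operatorname{tr}(wM^*uM)\big),$$
and
$$i_h(M)=[y^\delta\tau^{n-h}]\ \big\langle(\alpha b)^h\exp Q_M\big\rangle_{f,k}.\tag{1.5}$$
Define an operator $T$ on $\mathbb C^m\otimes\mathbb C^a$ by $T(\xi\otimes\xi')=M^*\xi'\otimes M\xi$. It is Hermitian of norm at most $\|M\|^2<1$, and
$$\alpha\beta-\operatorname{tr}(wM^*uM)=\operatorname{tr}\big((w\otimes u)(1-T)\big).\tag{1.6}$$

**Proposition 1.3.** *For all $M\in\mathbb B$ we have $i_h(M)\ge0$. If $n\le mf$ and $n\le ak+\delta$, then $i_0(M)>0$.*

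*Proof.* Expand $(\alpha b)^h\exp Q_M$ and use (1.6). The coefficient of $y^\delta\tau^{n-h}$ is a nonnegative combination of products of the functions
$$\operatorname{tr}w,\quad\operatorname{tr}u,\quad\operatorname{tr}(wX),\quad\operatorname{tr}(uY),\quad\operatorname{tr}\big((w\otimes u)(1-T)\big).$$
The operators $X$, $Y$ and $1-T$ are positive definite. So each such product has the form $\operatorname{tr}\big((w^{\otimes p}\otimes u^{\otimes q})S\big)$ with $S$ positive definite. Applying $\langle\ \rangle_{f,k}$ to it gives $\operatorname{tr}(\Pi S)$, where $\Pi$ is the orthogonal projector onto the $\det^f\boxtimes\det^k$ isotypic part of $(\mathbb C^m)^{\otimes p}\otimes(\mathbb C^a)^{\otimes q}$. This trace is nonnegative. It is positive if $(p,q)=(mf,ak)$, since then $\Pi\ne0$.

For the last assertion write $n=n_1+n_2$ with $0\le n_1\le ak$ and $0\le n_2\le\delta$. The term
$$y^{\delta-n_2}\operatorname{tr}(wX)^{mf-n}\operatorname{tr}(uY)^{ak-n_1}\big(\tau\operatorname{tr}((w\otimes u)(1-T))\big)^{n_1}(\tau y\alpha)^{n_2}$$
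occurs in $\exp Q_M$ with positive coefficient. It contains $y^\delta\tau^n$ and has bidegree $(mf,ak)$ in $(w,u)$. ∎

**Proposition 1.4.** *If $n+h\le f+k$, then $i_h$ is bounded on $\mathbb B$ and*
$$I_h=\int_{\mathbb B}i_h(M)\,dM .$$

*Proof.* Call the given value $f_0$. We let $f$ vary, keeping all the other integers fixed.

*Step 1: the identity holds for $f>n$.* Put
$$q_M=\operatorname{tr}(wM^*M)+\operatorname{tr}(uMM^*)+\tau\operatorname{tr}(wM^*uM),$$
so that $Q_M=Q-q_M$. For diagonal $w$ and $u$ we have $q_M=\sum(w_i+u_j+\tau w_iu_j)|M_{ji}|^2$. Hence, if $w$ is positive and $u,\tau$ are real and small,
$$\int\exp(-q_M)\,dM=1/\Delta .\tag{1.7}$$
Define $\Phi$ by
$$[y^\delta\tau^{n-h}]\,\langle(\alpha b)^h\exp Q_M\rangle_k=\Phi(M,w)\exp\operatorname{tr}\big(w(1-M^*M)\big).$$
It is a polynomial in the entries of $M,\bar M,w$, homogeneous of degree $n$ in $w$, and independent of $f$. Write $\Phi=\sum_\nu\varphi_\nu(M)\psi_\nu(w)$ with $\deg\psi_\nu=n$, and let $\Gamma=\sum_\nu G_{\varphi_\nu}\psi_\nu$. Thus $\Gamma$ is regular on $GL_m$, and for $w$ positive definite
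$$\Gamma(w)=\int\Phi(M,w)\exp(-\operatorname{tr}wM^*M)\,dM .$$
The measure $dM$ is invariant under $U(a)\times U(m)$. Therefore $\Gamma$ is invariant under conjugation of $w$, and the Taylor expansion in $u$ of $\int\exp(-q_M)\,dM$ is invariant under conjugation of $u$. So (1.7) shows that on diagonal matrices
$$\Gamma(w)\exp\alpha=[y^\delta\tau^{n-h}][k^a]_u\ \frac{(\alpha b)^h\exp Q}{\Delta}.$$
Consequently, for every integer $f\ge0$,
$$I_h=\langle\Gamma(w)\exp\operatorname{tr}w\rangle_f .\tag{1.8}$$
When $f>n$, Lemma 1.2 applies to each term of $\Gamma$ and gives $I_h=\int_{\mathbb B}i_h\,dM$.

*Step 2: dependence of the left side on $f$.* The function $\Gamma$ is a finite linear combination of functions $s_\lambda(w^{-1})$. By (1.8) and (1.3), $I_h/c_f$ is the corresponding combination of constant multiples of
$$\prod_i\frac{(f+m-i)!}{(f+m-i+\lambda_i)!}.$$
So there is a rational function $A(f)$, without poles in $\operatorname{Re}f>-1$, that equals $I_h/c_f$ at *every* integer $f\ge0$.

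*Step 3: dependence of the right side on $f$.* In (1.5), replace $w$ by $X^{-1/2}wX^{-1/2}$ and $u$ by $Y^{-1/2}uY^{-1/2}$. By (1.2) and (1.6),
$$i_h(M)=\epsilon^{f+k}\,\langle\Theta_M(w)\exp\operatorname{tr}w\rangle_f,\tag{1.9}$$
where
$$\Theta_M(w)=[y^\delta\tau^{n-h}]\Big\langle(\tilde\alpha\tilde b)^h\exp\Big(y+\operatorname{tr}u+\tau\big(y\tilde\alpha+\operatorname{tr}((w\otimes u)\tilde S)\big)\Big)\Big\rangle_k ,$$
$$\tilde\alpha=\operatorname{tr}(wX^{-1}),\qquad\tilde b=y+\operatorname{tr}(uY^{-1}),\qquad \tilde S=(X\otimes Y)^{-1/2}(1-T)(X\otimes Y)^{-1/2}.$$
Clearly $\|X^{-1}\|$ and $\|Y^{-1}\|$ are at most $1/\epsilon$. The essential point is that $\tilde S$ also has only a simple pole along the boundary of $\mathbb B$:
$$\|\tilde S\|\le2/\epsilon .\tag{1.10}$$

To see this, let $\sigma_i$ be the singular values of $M$, with $\sigma_i=0$ for $i>\min(a,m)$, so that $\epsilon=\prod(1-\sigma_i^2)$. In suitable orthonormal bases, $T(\xi_i\otimes\xi_j')=\sigma_i\sigma_j\,\xi_j\otimes\xi_i'$, and $X\otimes Y$ multiplies $\xi_i\otimes\xi'_j$ by $(1-\sigma_i^2)(1-\sigma_j^2)$. Thus $\tilde S$ multiplies $\xi_i\otimes\xi_i'$ by $(1-\sigma_i^2)^{-1}\le1/\epsilon$. The span of the $\xi_i\otimes\xi_j'$ with $i\ne j$ is invariant, and on it $\|(X\otimes Y)^{-1}\|\le1/\epsilon$ and $\|1-T\|\le2$. This proves (1.10).

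It follows that $\Theta_M$ is a polynomial of degree at most $n$ in $w$, independent of $f$, whose coefficients are $O(\epsilon^{-2h}\epsilon^{-(n-h)})=O(\epsilon^{-n-h})$. For a monomial $\psi$, (1.4) shows that $\langle\psi\exp\operatorname{tr}w\rangle_f/c_f$ is the value of $\psi(\partial)\det^f$ at the identity matrix. This is a polynomial in $f$. So (1.9) takes the form
$$i_h(M)/c_f=\epsilon^{f+k-n-h}\sum_\nu p_\nu(f)\,\chi_\nu(M),$$
a finite sum in which the $p_\nu$ are polynomials and the $\chi_\nu$ are bounded continuous functions on $\mathbb B$. Since $f_0+k-n-h\ge0$, the function $i_h$ is bounded for $f\ge f_0$. Let $B(f)$ be the integral over $\mathbb B$ of the right side, for complex $f$. It is continuous and of polynomial growth on $\operatorname{Re}f\ge f_0$, and holomorphic in the interior.

*Step 4.* For $j$ large, $(A(f)-B(f))/(f+1)^j$ is a bounded holomorphic function on the half-plane $\operatorname{Re}f>f_0$. By Step 1 it vanishes at all large integers. These zeros violate the Blaschke condition, so the function is identically zero. By continuity $A(f_0)=B(f_0)$. ∎

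## 2. Secant classes

We return to the notation of the introduction, with $C$ an arbitrary smooth curve. Our purpose is to express the classes of $DJ(\ell)$ and $\Sigma$ by the coefficients of §1.

Let $P=\operatorname{Pic}^d(C)$, fix $p\in C$, and let $\mathcal L$ be the Poincaré bundle normalized at $p$. Let $\pi:C\times P\times C^n\to P\times C^n$ be the projection and $\mathcal D$ the universal divisor $D_x$. On $P\times C^n$ we have the following classes:

- the theta class $\theta$ of $P$;
- the pullback $\theta'$ of the theta class under $(L,x)\mapsto L(-D_x)$;
- the class $\eta=\sum\mu_i\eta_i$, where $\eta_i$ is the class of $\{x_i=p\}$.

Let $H=\mathcal O(\sum\mu_i\{x_i=p\})$, so that $c_1(H)=\eta$. Then $\mathcal L(-\mathcal D)\otimes H$ is the pullback of the normalized Poincaré bundle of degree $d-e$. Writing $c_t$ for the Chern polynomial, we have by [ACGH, Ch. VII, §4]
$$c_t(R\pi_*\mathcal L)=\exp(-t\theta),\qquad c_t\big(R\pi_*\mathcal L(-\mathcal D)\otimes H\big)=\exp(-t\theta').\tag{2.1}$$

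The multiplicities will enter only through the numbers
$$\kappa_h=\mu_1\cdots\mu_n\,(n-h)!\sum_{|I|=h}\ \prod_{i\in I}(\mu_i-1),\qquad0\le h\le n,$$
where $I$ runs over subsets of $\{1,\dots,n\}$. At most $e-n$ of the $\mu_i$ exceed $1$. Therefore
$$\kappa_0>0,\qquad\kappa_h\ge0,\qquad\kappa_h=0\ \text{ unless }\ n+h\le e=f+k.\tag{2.2}$$
The last inequality is precisely the hypothesis of Proposition 1.4.

The next lemma is a variant of the computation behind de Jonquières' formula [ACGH, Ch. VIII, §5].

**Lemma 2.1.** *For indeterminates $\alpha,\beta$ and any power series $F$,*
$$\int_{P\times C^n}\exp(\alpha\theta'+\beta\theta)F(\eta)=\sum_{h\le\min(g,n)}\frac{\kappa_h\,g!}{(g-h)!}\,[\tau^{n-h}]\,(\alpha\beta)^h(\alpha+\beta+\tau\alpha\beta)^{g-h}F(\tau).$$

*Proof.* A symplectic basis of $H^1(C)$ gives classes $\gamma_\nu,\gamma'_\nu\in H^1(P)$ for $1\le\nu\le g$. It also gives classes $\zeta_{\nu i},\zeta'_{\nu i}$ on the $i$th factor of $C^n$, with $\zeta_{\nu i}\zeta'_{\nu i}=\eta_i$ and all products not of this type on that factor equal to zero. Put $\zeta_\nu=\sum_i\mu_i\zeta_{\nu i}$ and $\zeta'_\nu=\sum_i\mu_i\zeta'_{\nu i}$. Then
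$$\theta=\sum\gamma_\nu\gamma'_\nu,\qquad\theta'=\sum(\gamma_\nu-\zeta_\nu)(\gamma'_\nu-\zeta'_\nu).$$
So $\exp(\alpha\theta'+\beta\theta)$ is the product over $\nu$ of
$$(1+\beta\gamma_\nu\gamma'_\nu)\big(1+\alpha(\gamma_\nu-\zeta_\nu)(\gamma'_\nu-\zeta'_\nu)\big),$$
and its integral over $P$ is $\prod_\nu(\alpha+\beta+\alpha\beta\,\zeta_\nu\zeta'_\nu)$.

Multiply this by $F(\eta)$. In a nonzero monomial of top degree, $\zeta_{\nu i}$ must be paired with $\zeta'_{\nu i}$. We may therefore replace each $\zeta_\nu\zeta'_\nu$ by $\sum\mu_i^2\eta_i$, and the integral equals
$$[t_1\cdots t_n]\ \Big(\alpha+\beta+\alpha\beta\sum\mu_i^2t_i\Big)^gF\Big(\sum\mu_it_i\Big).$$
Replace $t_i$ by $t_i/\mu_i$, which produces the factor $\mu_1\cdots\mu_n$. Then write $\sum\mu_it_i=\tau+\omega$, with $\tau=\sum t_i$ and $\omega=\sum(\mu_i-1)t_i$, and expand in powers of $\omega$. The result follows from
$$[t_1\cdots t_n]\ \omega^h\tau^{n-h}=h!\,(n-h)!\sum_{|I|=h}\prod_{i\in I}(\mu_i-1).\qquad∎$$

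We will also use the Gysin formula for a Grassmann bundle. Let $q:\operatorname{Gr}(m,E)\to S$ parametrize rank $m$ subbundles $W\subset E$, and let $\phi$ be a symmetric polynomial in the Chern roots of $W^*$, with coefficients in $H^*(S)$. Then
$$q_*\phi=[(m-\operatorname{rk}E)^m]_w\ \frac{\phi(1/w_1,\dots,1/w_m)}{\prod_ic_{w_i}(E)}.\tag{2.3}$$
By the Cauchy identity, this is a restatement of the usual formula $q_*s_\lambda(W^*)=\det\big(c_{\lambda_i-i+j+m-\operatorname{rk}E}(-E)\big)$ [FP, Ch. 4].

We begin with a fixed series $\ell=(L,V)$. Let $J=\pi_*(L|_{\mathcal D})$ be the secant bundle on $C^n$, of rank $e$. The locus $DJ(\ell)$ is the image of the zero locus of the natural map $W\to J$ on $\operatorname{Gr}(m,V)\times C^n$. (For this description of secant loci see [Sc], [ACGH, Ch. VIII] and [R, §2].)

**Theorem 2.2.** *Let $\ell$ be any $g^r_d$ on any smooth curve of genus $g$. If $n\ge mf$ and $\rho'\ge0$, then $DJ(\ell)$ is nonempty.*

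*Proof.* Making some of the points $x_i$ coincide amounts to adding up the corresponding $\mu_i$. So we may assume $n=mf$. Then $W^*\otimes J$ has rank $me=mk+n$, which is the dimension of $\operatorname{Gr}(m,V)\times C^n$. It suffices to show that its top Chern class has nonzero degree.

Identify this variety with $\operatorname{Gr}(m,V\otimes H)$, whose tautological subbundle is $W\otimes H$. If $1/w_i$ denote the Chern roots of $(W\otimes H)^*$, then
$$c_{\rm top}(W^*\otimes J)=\prod_iw_i^{-e}\,c_{w_i}(J\otimes H).$$
Since $\chi(L)=r+1-a$, we have $J-V=-a\,\mathcal O-R\pi_*L(-\mathcal D)$ in $K(C^n)$. By (2.3) and (2.1), the push-forward of our class to $C^n$ is
$$[f^m]\ \exp(\alpha\theta')\prod_i(1+\eta w_i)^{-a},\qquad\alpha=\sum w_i .$$
Now $\theta^g/g!$ is the class of a point of $P$. So integrals over $\{L\}\times C^n$ are obtained from Lemma 2.1 by taking the coefficient of $\beta^g$. As $n=mf$, the degree we want is
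$$\sum_{h\le\min(g,n)}\frac{\kappa_h\,g!}{(g-h)!}\ [f^m]\ \alpha^h(1+\alpha)^{g-h}\prod_i(1+w_i)^{-a}.$$
The hypothesis $\rho'\ge0$ says that $g\ge m(a+f)$. So the sum is positive by Proposition 1.1 and (2.2). ∎

Next we let the series vary, assuming $a\ge0$. The image of $\Sigma$ in $P\times C^n$ is
$$\bar\Sigma=\{(L,x):\ h^1(L)\ge a,\ \ h^0(L(-D_x))\ge m\}.$$
Indeed, $h^1(L)\ge a$ means that $h^0(L)\ge r+1$, and then any $m$-dimensional subspace of $H^0(L(-D_x))$ extends to an $(r+1)$-dimensional subspace of $H^0(L)$.

**Proposition 2.3.** *With $\alpha=\sum w_i$ and $\beta=\sum u_j$, the class*
$$\Xi=[f^m]_w[k^a]_u\ \frac{\exp(\alpha\theta'+\beta\theta)}{\prod_{i,j}(w_i+u_j+\eta w_iu_j)},$$
*expanded in powers of $u$, is represented by a $\delta$-dimensional cycle supported on $\bar\Sigma$.*

*Proof.* Choose an effective divisor $Z$ on $C$ of large degree $z$, and consider the maps of vector bundles
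$$E=\pi_*\mathcal L(Z)\ \longrightarrow\ F_1=\pi_*(\mathcal L(Z)|_{Z+\mathcal D})\ \longrightarrow\ F_2=\pi_*(\mathcal L(Z)|_Z).$$
Their ranks are $z+m+k-a$, $z+e$ and $z$. The complex $E\to F_1$ computes $R\pi_*\mathcal L(-\mathcal D)$, and $E\to F_2$ computes $R\pi_*\mathcal L$.

On the fibre product of $\operatorname{Gr}(m,E)$ and $\operatorname{Gr}(a,F_2^*)$, with tautological subbundles $W$ and $U$, consider the zero locus of $W\to F_1$. Along it, the map $U\to F_2^*\to E^*$ factors through $(E/W)^*$. Let $\tilde\Sigma$ be the locus where this second map vanishes as well. It parametrizes pairs of subspaces
$$W\subset H^0(L(-D_x)),\qquad U\subset H^1(L)^*,$$
so it maps onto $\bar\Sigma$. Taking localized top Chern classes twice [Fu, §14.1], we see that
$$c_{\rm top}(W^*\otimes F_1)\cdot c_{\rm top}\big(U^*\otimes(E/W)^*\big)$$
is represented by a cycle on $\tilde\Sigma$. A count of ranks shows that its dimension is $g+n-m(a+f)-ak=\delta$. We compute its push-forward to $P\times C^n$.

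Let $z_i$ be the Chern roots of $W^*$ and $1/u_j$ those of $U^*$. The second factor is
$$\prod_j\frac{u_j^{-(z+k-a)}\,c_{u_j}(E^*)}{\prod_i(1+u_jz_i)}.$$
By (2.3) and (2.1), its push-forward to $\operatorname{Gr}(m,E)$ is
$$\phi(z_1,\dots,z_m)=[k^a]_u\ \exp(\beta\theta)\prod_{i,j}(1+u_jz_i)^{-1}.$$
Now identify $\operatorname{Gr}(m,E)$ with $\operatorname{Gr}(m,E\otimes H)$ and write $z_i=\eta+1/w_i$. The first factor becomes $\prod_iw_i^{-(z+e)}c_{w_i}(F_1\otimes H)$. Applying (2.3) and (2.1) again, we obtain
$$[(a+f)^m]_w\ \exp(\alpha\theta')\ \phi(\eta+1/w_1,\dots,\eta+1/w_m).$$
This equals $\Xi$, because $1+u_j(\eta+1/w_i)=(w_i+u_j+\eta w_iu_j)/w_i$. ∎

## 3. Existence theorems

For $a\ge0$ and $\delta\ge0$, set
$$N=\int_{P\times C^n}\Xi\cdot\theta^\delta .$$
By Proposition 2.3, if $N\ne0$ then the image of $\Sigma$ in $P$ has dimension at least $\delta$. The results of §1 give a formula for $N$ with no cancellation.

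**Theorem 3.1.** *Let $C$ be any smooth curve, and suppose $a\ge0$ and $\delta\ge0$. Then*
$$N=\delta!\,g!\sum_{h=0}^{\min(n,\,e-n)}\kappa_h\int_{\mathbb B}i_h(M)\,dM,\tag{3.1}$$
*where $i_h\ge0$ is the function (1.5). If moreover $n\le mf$ and $\rho'\ge0$, then $N>0$.*

*Proof.* We have $N=\delta!\,[y^\delta]\int\Xi\exp(y\theta)$. Apply Lemma 2.1 with $b=\beta+y$ in place of $\beta$. In the notation of §1 this gives
$$N=\delta!\sum_{h\le\min(g,n)}\frac{\kappa_h\,g!}{(g-h)!}\ [y^\delta\tau^{n-h}][f^m]_w[k^a]_u\ \frac{(\alpha b)^hQ^{g-h}}{\Delta}.$$
Give $w,u,y$ weight $1$ and $\tau$ weight $-1$. Then $(\alpha b)^hQ^j/\Delta$ has weight $2h+j-ma$. The coefficient being extracted has weight
$$\delta-(n-h)+mf+ak=g-ma+h.$$
So only the term $Q^{g-h}/(g-h)!$ of $\exp Q$ contributes to (1.1), and $I_h=0$ if $h>g$. Hence
$$N=\delta!\,g!\sum_{h=0}^n\kappa_hI_h .$$
By (2.2), Proposition 1.4 applies to every $h$ with $\kappa_h\ne0$. This proves (3.1).

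Finally, $ak+\delta-n=\rho'$. So if $n\le mf$ and $\rho'\ge0$, Proposition 1.3 shows that $i_0>0$ on $\mathbb B$. The remaining terms of (3.1) are nonnegative. ∎

**Example 3.2.** Take $m=a=2$ and $k=f=1$. Then $r=2$ and $d=g$, and we are counting double points of plane models. In terms of the eigenvalues $p_1,p_2$ of $M^*M$, the measure $dM$ becomes $\frac12(p_1-p_2)^2dp_1dp_2$ on the unit square.

For $\mu=(1,1)$ and $g=6$ we have $\delta=0$, $\kappa_0=2$ and
$$i_0=\tfrac14\big((1-p_1)(1-p_2)+1+p_1p_2\big),\qquad I_0=\tfrac1{36}.$$
So $N=40$. This accounts for the five sextic models of a general curve of genus $6$, each with four nodes whose branches can be ordered in two ways.

For $\mu=(2)$ and $g=7$ we have $\delta=0$, $\kappa_0=\kappa_1=2$ and
$$i_1=\tfrac14(2-p_1-p_2)^2,\qquad i_0=i_1-\tfrac14\big(p_1(1-p_2)^2+p_2(1-p_1)^2\big).$$
So $I_1=\frac1{45}$, $I_0=\frac1{90}$ and $N=336$. This agrees with the number of cuspidal septic models given by the formula of Farkas and Tarasca [FT].

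To pass to the general curve we use the Brill–Noether theorem [ACGH, Ch. V] and the following result of Farkas [Fa2, Theorem 1.1]:

$(*)$ *If $C$ is general and $\rho\ge0$, then for any multiplicities $\mu_i$ and any $f$ as above, every irreducible component of $\Sigma$ has dimension $\delta$. In particular $\Sigma$ is empty if $\delta<0$.*

**Theorem 3.3.** *(i) If $\rho$, $\rho'$ and $\delta$ are nonnegative, then $\Sigma$ is nonempty for every smooth curve $C$ of genus $g$.*

*(ii) If $C$ is general, then $\Sigma$ is nonempty if and only if $\rho$, $\rho'$ and $\delta$ are nonnegative. At a general point $(\ell,x)$ of any component of $\Sigma$, the points $x_1,\dots,x_n$ are distinct and $\sum\mu_ix_i$ imposes exactly $k$ conditions on $\ell$.*

*(iii) If $C$ is general, $a\ge0$, and $\rho,\rho',\delta$ are nonnegative, then*
$$\dim\{\ell\in G^r_d(C):DJ(\ell)\ne\emptyset\}=\min(\rho,\delta).$$

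*Proof.* (i) Suppose first that $a<0$. Since $\rho'\ge0$, there is a line bundle $L'$ of degree $d-e$ with $h^0(L')\ge m$. For any $x$, the bundle $L=L'(D_x)$ has $h^0(L)\ge r+1-a>r+1$. So we can choose $V\subset H^0(L)$ of dimension $r+1$ containing $m$ independent sections of $L'$.

Now suppose $a\ge0$. If $n\ge mf$, then $G^r_d(C)\ne\emptyset$ because $\rho\ge0$, and Theorem 2.2 applies to each of its points. If $n<mf$, then $N>0$ by Theorem 3.1.

(ii) A point of $\Sigma$ yields both a $g^r_d$ and a $g^{m-1}_{d-e}$ on $C$. So $\rho\ge0$ and $\rho'\ge0$ by the Brill–Noether theorem, and then $\delta\ge0$ by $(*)$. The converse is (i).

The locus $x_i=x_j$ in $\Sigma$ is the analogous variety for the $n-1$ multiplicities obtained by adding $\mu_i$ and $\mu_j$. By $(*)$ it has dimension at most $\delta-1$. The locus where $D_x$ imposes fewer than $k$ conditions is empty if $k=0$. Otherwise it is the analogous variety for $f+1$, of dimension at most $\rho+n-(m+1)(f+1)<\delta$. Neither locus can contain a component of $\Sigma$.

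(iii) The upper bound follows from the Brill–Noether theorem and $(*)$. If $n\ge mf$, then $\min(\rho,\delta)=\rho$, and the locus is all of $G^r_d(C)$ by Theorem 2.2. If $n<mf$, then $\min(\rho,\delta)=\delta$ and $N>0$. So even the image of the locus in $P$ has dimension at least $\delta$. ∎

**Corollary 3.4.** *Let $C$ be general, let $\rho\ge0$, and let $\ell$ be general in a component of $G^r_d(C)$. Then $DJ(\ell)$ is nonempty if and only if $n\ge mf$ and $\rho'\ge0$. In that case it has pure dimension $n-mf$.*

*Proof.* Sufficiency is Theorem 2.2. Conversely, if $DJ(\ell)\neq\emptyset$ then $\Sigma$ dominates a component of $G^r_d(C)$. So $\rho'\ge0$ by Theorem 3.3(ii), and $\delta\ge\rho$ by $(*)$, that is, $n\ge mf$. The general fibre then has pure dimension $\delta-\rho=n-mf$. ∎

The nonexistence results for tangential secants, multiple tangents and multitangent lines in [Fa2, §1] now become exact criteria. The following are the cases $\mu=(2,1,\dots,1)$ with $f=1$, $\mu=(2,\dots,2)$ with $f=1$, and $k=2$ of Theorem 3.3(ii). We write $\rho(g,r,d)=g-(r+1)(g-d+r)$.

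**Corollary 3.5.** *Let $C$ be general and $\rho=\rho(g,r,d)\ge0$. Then $C$ has a $g^r_d$ and distinct points $x_1,\dots,x_n$ such that*

*(i) $2x_1+x_2+\dots+x_n$ imposes exactly $n$ conditions, where $n\le r$, if and only if*
$$\rho+2n\ge r+1\quad\text{and}\quad\rho(g,r-n,d-n-1)\ge0;$$

*(ii) $2x_1+\dots+2x_n$ imposes exactly $2n-1$ conditions, where $2n-1\le r$, if and only if*
$$\rho+3n\ge r+2\quad\text{and}\quad\rho(g,r+1-2n,d-2n)\ge0;$$

*(iii) $\sum\mu_ix_i$ imposes exactly $2$ conditions, where $r\ge2$ and $e\ge3$, if and only if*
$$\rho+n\ge(r-1)(e-2)\quad\text{and}\quad\rho(g,r-2,d-e)\ge0.$$

**Remark 3.6.** Theorems 2.2, 3.1 and 3.3(i) use neither $(*)$ nor [CL]. In particular, for $\mu=(1,\dots,1)$ they give a new proof of the nonemptiness of $\Sigma$ over $\mathbb C$. Our method does not show that $\Sigma$ is generically reduced, so when $\delta=0$ formula (3.1) is a count with multiplicities. Note also that Theorem 2.2 allows $\rho<0$. On curves that are special in moduli its hypothesis $\rho'\ge0$ is sufficient but need not be necessary.
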